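\documentclass[a4paper]{jpconf}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\mb}{\bar m}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\PV}{\mathrm{PV}\!}
\renewcommand{\eqref}[1]{Eq.~(\ref{Eq:#1})}

\begin{document}
\title{An analytic approach to ultracold fermions with unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state equation of state of one-dimensional fermions with unequal masses has so far been known mainly from simulations of small lattice systems. We derive two analytic results for the continuum gas in the thermodynamic limit. First, we obtain the weak-coupling expansion through third order for every mass ratio. It is given in closed form for equal populations and as an explicit triple integral for any polarization. Second, we show that the mass-imbalance operator is a generalized current of the Gaudin-Yang model. This yields the exact term linear in the mass difference at every coupling and polarization, for attraction and repulsion alike, with a closed form for a single impurity. The results reproduce the known equal-mass coefficients and pass an analytic cross-check against each other.
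\end{abstract}

\section{Motivation}

Mixtures such as $^6$Li-$^{40}$K and $^{40}$K-$^{161}$Dy realize Fermi gases whose two components have different masses. In one dimension (1D) the equal-mass gas is solved by the Bethe ansatz~\cite{Gaudin1967,Yang1967}. Its second- and third-order diagrams have been evaluated~\cite{Magyar2004,Magyar2009}, and its weak-coupling series is known to high order~\cite{Marino2019}. A mass difference destroys integrability, and much less is known in that case.

Rammelm\"uller, Drut and Braun computed the equation of state of the mass-imbalanced gas with the complex Langevin (CL) method, for ten particles on forty sites, and compared it with first-order perturbation theory~\cite{Source,Rammelmueller2017}. Singh and Chandrasekharan revisited this system with a worldline algorithm and with perturbation theory up to second order~\cite{Singh2019}. They found that the CL energies become incorrect as the repulsion grows. Polarized mixtures have been studied with CL~\cite{Rammelmueller2020} and with matrix product states~\cite{Chung2017}. Analytic and semi-analytic work covers the mean-field regime~\cite{Cui2013}, a single impurity~\cite{Giraud2009}, and small mass differences near infinite repulsion~\cite{Volosniev2017}.

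In this contribution we extend the analytic description in two directions. For arbitrary masses we go to third order in the coupling, with the result given in \eqref{eos}. For arbitrary coupling we determine the exact first-order dependence on the mass difference, see Eqs.~(\ref{Eq:current}), (\ref{Eq:rep}) and~(\ref{Eq:att}). To our knowledge neither result has been obtained before. Both are free of statistical and lattice errors, and both hold for either sign of the interaction. They do not amount to a solution for strong coupling and large mass imbalance at the same time.

\section{Model and weak-coupling expansion}

We place $N_\up$ and $N_\dn$ fermions on a ring of length $L$, with a contact interaction $g\,\delta(x_i-x_j)$ between unlike particles. As in Ref.~\cite{Source}, we set $\hbar=1$ and $m_{\up,\dn}=1\pm\mb$ with $|\mb|<1$, and we define $\gamma=g/n$, where $n=n_\up+n_\dn$ is the density. It is convenient to multiply the Hamiltonian by $2(1-\mb^2)$, which gives
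\beq
	\hat H=a\,\hat T_\up+b\,\hat T_\dn+2c\sum_{i\in\up,\,j\in\dn}\delta(x_i-x_j),
	\qquad \hat T_s=\sum_{j\in s}p_j^2 ,
	\label{Eq:model}
\eeq
with $p_j=-i\partial_j$ and
\beq
	a=1-\mb,\qquad b=1+\mb,\qquad c=(1-\mb^2)\,g .
\eeq
The lowest eigenvalue of $\hat H$ is denoted by $L\mE$, so that the physical energy is $E=L\mE/[2(1-\mb^2)]$. The Fermi momenta are $k_s=\pi n_s$, and $f_s(k)$ is the indicator function of $|k|<k_s$.

We take $N_\up$ and $N_\dn$ odd, so that the free ground state $|0\ra$ is nondegenerate. All expansion coefficients below are defined at fixed $L$, and the limit $L\to\infty$ is taken afterwards. The first two terms are
\beq
	\mE^{(0)}+\mE^{(1)}=\f{\pi^2}{3}\left(a\,n_\up^3+b\,n_\dn^3\right)+2c\,n_\up n_\dn .
\eeq
The interaction $\hat V$ connects $|0\ra$ to states $|\alpha\ra$ with one particle-hole pair in each species, with matrix element $2c/L$. Its diagonal element is the same in all plane-wave states. Rayleigh-Schr\"odinger theory therefore gives
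\beq
	L\mE^{(2)}=-\Big(\f{2c}{L}\Big)^2\sum_\alpha\f{1}{\Delta_\alpha},\qquad
	L\mE^{(3)}=\Big(\f{2c}{L}\Big)^2\sum_{\alpha\neq\alpha'}\f{V_{\alpha\alpha'}}{\Delta_\alpha\Delta_{\alpha'}},
	\label{Eq:rs}
\eeq
where $\Delta_\alpha>0$ is the free excitation energy. The element $V_{\alpha\alpha'}$ moves one line of each species. It equals $+2c/L$ if both lines are particles or both are holes, and $-2c/L$ otherwise. For $L\to\infty$ the sums become absolutely convergent integrals. Indeed, $\Delta_\alpha$ is at least $1-|\mb|$ times its equal-mass value, so each diagram is bounded by a multiple of its equal-mass counterpart.

Let the momentum transfer in $|\alpha\ra$ be $2x>0$; negative transfers contribute equally. We write the $\up$ hole and particle momenta as $u-x$ and $u+x$, and the $\dn$ hole and particle momenta as $-(w-x)$ and $-(w+x)$. The Pauli principle restricts $(u,w)$ to the rectangle
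\beq
	R_x:\qquad |k_\up-x|<u<k_\up+x,\qquad |k_\dn-x|<w<k_\dn+x .
\eeq
In these variables,
\beq
	\Delta_\alpha=4x\,(au+bw),\qquad
	\sum_\alpha\ \to\ \f{4L^3}{(2\pi)^3}\int_0^\infty\! dx\int_{R_x}\! du\,dw ,
	\label{Eq:measure}
\eeq
and the second-order term reads
\beq
	\mE^{(2)}=-\f{c^2}{2\pi^3}\,I_2,\qquad
	I_2=\int_0^\infty\f{dx}{x}\int_{R_x}\f{du\,dw}{au+bw}.
	\label{Eq:I2}
\eeq

\section{Dispersion approach}

The main idea is to take partial fractions in the mass imbalance. Every excitation energy is linear in $\mb$,
\beq
	\Delta_\alpha(\mb)=\Delta_\alpha(0)\,(1+\mb\nu_\alpha),\qquad \nu_\alpha=\f{w-u}{w+u}\in(-1,1).
\eeq
For $\nu_\alpha\neq\nu_{\alpha'}$ this implies
\beq
	\f{1}{\Delta_\alpha(\mb)\,\Delta_{\alpha'}(\mb)}
	=\f{1}{\Delta_\alpha(\mb)\,\Delta_{\alpha'}(-1/\nu_\alpha)}+(\alpha\leftrightarrow\alpha').
	\label{Eq:pf}
\eeq
We apply this identity after taking $L\to\infty$, with the two momenta shared by $\alpha$ and $\alpha'$ held fixed. Each state then depends on one remaining momentum. Except for a null set of shared momenta, $\nu$ is a nonconstant fractional-linear function of that momentum. We remove the strip $|\nu_\alpha-\nu_{\alpha'}|<\epsilon$, which is symmetric in the two states, so that both terms of \eqref{pf} contribute equally. As $\epsilon\to0$, the integral over $\alpha'$ becomes a principal value (PV) at the simple pole $\alpha'=\alpha$.

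The second denominator is now evaluated at $\mb=-1/\nu$, where $\nu\equiv\nu_\alpha$. At this point $au+bw=0$, $a+b=2$ and $a-b=2/\nu$, so the four channels acquire the same denominator up to a constant factor. For example, moving the two particles to $u+t$ and $-(w+t)$ gives
\beq
	\Delta_{\alpha'}=(t+x)\left[2(au+bw)+(a+b)(t-x)\right]=2(t^2-x^2).
\eeq
Moving instead the $\up$ particle to $u+t$ and the $\dn$ hole to $t-w$ replaces $a+b$ by $a-b$. The other two channels follow from $x\to-x$ together with an overall change of sign. All four are listed in Table~\ref{Tab:channels}.

\begin{table}[h]
\caption{The four third-order channels. In each case the moved $\up$ line ends at $u+t$.}
\label{Tab:channels}
\begin{center}
\begin{tabular}{lcccl}
\br
moved lines $(\up,\dn)$ & new $\dn$ momentum & sign & $\Delta_{\alpha'}(-1/\nu)$ & Pauli factor\\
\mr
particle, particle & $-(w+t)$ & $+$ & $2(t^2-x^2)$ & $[1-f_\up(u+t)][1-f_\dn(w+t)]$\\
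hole, hole & $-(w+t)$ & $+$ & $-2(t^2-x^2)$ & $f_\up(u+t)f_\dn(w+t)$\\
particle, hole & $t-w$ & $-$ & $2(t^2-x^2)/\nu$ & $[1-f_\up(u+t)]f_\dn(w-t)$\\
hole, particle & $t-w$ & $-$ & $-2(t^2-x^2)/\nu$ & $f_\up(u+t)[1-f_\dn(w-t)]$\\
\br
\end{tabular}
\end{center}
\end{table}

The products $f_\up f_\dn$ cancel in the sum over channels. After substituting $t\to-t$ in the term containing $f_\dn(w-t)$, we are left with
\beq
	\sum_{\alpha'}\f{V_{\alpha\alpha'}}{\Delta_{\alpha'}(-1/\nu)}\ \to\
	\f{c}{2\pi}\,\PV\int dt\,\f{1-(1-\nu)f_\up(u+t)-(1+\nu)f_\dn(w+t)}{t^2-x^2}.
\eeq
The constant in the numerator integrates to zero. The other two integrals are elementary:
\beq
	\PV\int dt\,\f{f_s(u+t)}{t^2-x^2}=-\f{\ell_s(u)}{2x},\qquad
	\ell_s(u)=\ln\f{(k_s+x)^2-u^2}{u^2-(k_s-x)^2}.
\eeq
We insert $1-\nu=2u/(u+w)$, $1+\nu=2w/(u+w)$ and \eqref{measure}, and include the factor 2 from \eqref{pf}. The result is
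\beq
	\mE^{(3)}=\f{c^3}{2\pi^4}\,I_3,\qquad
	I_3=\int_0^\infty\f{dx}{x^2}\int_{R_x}\! du\,dw\;\f{u\,\ell_\up(u)+w\,\ell_\dn(w)}{(u+w)(au+bw)}.
	\label{Eq:I3}
\eeq
This is the complete third-order term for any masses and any polarization. The integral converges absolutely, since $R_x$ has area $4x^2$ at small $x$ and bounded area at large $x$, and the remaining singularities are integrable.

\section{Twisted Bethe ansatz approach}

We now keep the coupling arbitrary. With $\sigma_j=\pm1$ for $\up$ and $\dn$ particles, \eqref{model} reads $\hat H=\hat H_{\rm GY}-\mb\sum_j\sigma_jp_j^2$, where $\hat H_{\rm GY}$ is the Gaudin-Yang Hamiltonian. At fixed $c$, first-order perturbation theory in $\mb$ gives
\beq
	\mE=\mE_{\rm GY}-\mb\,\mathcal T+O(\mb^2),\qquad
	\mathcal T=\f1L\,\la\hat T_\up-\hat T_\dn\ra_{\rm GY}.
	\label{Eq:linear}
\eeq
By the variational principle, $\mE\le\mE_{\rm GY}-\mb\,\mathcal T$ holds for every $\mb$. The Bethe-ansatz energy and its derivative with respect to $c$ determine only the sum $\la\hat T_\up+\hat T_\dn\ra$, so $\mathcal T$ requires a separate argument.

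Our observation is that $\hat T_\up-\hat T_\dn$ is, up to a constant factor, the spin current associated with the cubic conserved charge. Mean values of such generalized currents are known from generalized hydrodynamics~\cite{CastroAlvaredo2016,Bertini2016} and from finite-volume studies of spin chains~\cite{Borsi2020,Pozsgay2020}. We borrow the Hellmann-Feynman strategy of Ref.~\cite{Pozsgay2020} and give a direct proof for the continuum gas.

Impose the boundary conditions $\psi(\dots,x_j+L,\dots)=e^{iA\sigma_jL}\psi$. Let $\psi_A$ be a family of normalized Bethe eigenstates of $\hat H_{\rm GY}$ that is differentiable in $A$, with quasimomenta $k_j(A)$. A dot denotes $d/dA$ at $A=0$. We claim that, in the state $\psi\equiv\psi_0$,
\beq
	\la\hat T_\up-\hat T_\dn\ra=\sum_{j}k_j^2\,\dot k_j .
	\label{Eq:current}
\eeq

To prove this, define the periodic function $\chi_A=\exp(-iA\sum_j\sigma_jx_j)\,\psi_A$. In each ordering of the particles, $\psi_A$ is a sum of plane waves whose momenta are permutations of the $k_j$. Away from contacts we therefore have $\sum_j(p_j+A\sigma_j)^3\chi_A=q(A)\chi_A$ with the real number $q=\sum_jk_j^3$. Differentiation at $A=0$ gives
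\beq
	\Big(\sum_jp_j^3-q\Big)\dot\chi+3\sum_j\sigma_jp_j^2\,\psi=\dot q\,\psi .
	\label{Eq:hf}
\eeq
We multiply by $\bar\psi$ and integrate over the complement of the contact planes. The first term vanishes, provided that integration by parts leaves no surface contribution. For each coordinate,
\beq
	\bar\psi\,p_j^3\dot\chi-\overline{p_j^3\psi}\,\dot\chi=i\,\partial_jB_j,\qquad
	B_j=\bar\psi\,\partial_j^2\dot\chi-\partial_j\bar\psi\,\partial_j\dot\chi+\partial_j^2\bar\psi\,\dot\chi .
\eeq
The wave functions are smooth where identical particles meet. On the plane where unlike particles $i$ and $j$ meet, let $D=\partial_i+\partial_j$ and $\partial_r=(\partial_i-\partial_j)/2$. The coordinates $x_i$ and $x_j$ cross this plane in opposite directions, so the surface term is the jump of
\beq
	B_i-B_j=2\bar\psi\,D\partial_r\dot\chi-D\bar\psi\,\partial_r\dot\chi-\partial_r\bar\psi\,D\dot\chi+2(D\partial_r\bar\psi)\,\dot\chi .
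\eeq
Both $\phi=\psi$ and $\phi=\dot\chi$ are continuous and obey the contact condition $[\partial_r\phi]=c\,\phi$, which the smooth gauge factor does not alter. The jump therefore equals $c\,D(\bar\psi\dot\chi)$. This is the derivative of a continuous periodic function along the plane, and it integrates to zero.

Finally, the integral of $\bar\psi\,p_j^2\psi$ away from contacts differs from $\|p_j\psi\|^2$ by contact terms. Each unlike pair contributes the same term to both of its members, so these terms cancel in the sum weighted with $\sigma_j$. Hence \eqref{hf} gives $3\la\hat T_\up-\hat T_\dn\ra=\dot q$, which is \eqref{current}.

It remains to compute the $\dot k_j$. Let $N_\up\ge N_\dn$; the opposite case follows by exchanging the species. For $c>0$ the twisted Bethe equations are~\cite{Yang1967,Shastry1990}
\beq
	\begin{split}
	k_jL&=2\pi\mathcal I_j+AL-\sum_\beta\vartheta_1(k_j-\Lambda_\beta),\\
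	\sum_j\vartheta_1(\Lambda_\beta-k_j)&=2\pi\mathcal J_\beta-2AL+\sum_{\beta'}\vartheta_2(\Lambda_\beta-\Lambda_{\beta'}),
	\end{split}
	\label{Eq:bethe}
\eeq
with $\vartheta_m(y)=2\arctan(2y/m|c|)$ and fixed quantum numbers $\mathcal I_j$ and $\mathcal J_\beta$. In the thermodynamic limit the ground-state roots fill $|k|<Q$ and $|\Lambda|<B$. Their densities obey $\rho=1/2\pi+K_1*\eta$ and $\eta=K_1*\rho-K_2*\eta$, where $K_m=\vartheta_m'/2\pi$ and each convolution runs over the occupied interval. The endpoints are fixed by $\int\rho=n$ and $\int\eta=n_\dn$. We differentiate \eqref{bethe} and introduce $F=\rho\,\dot k$ and $G=\eta\,\dot\Lambda$. Using the equations for $\rho$ and $\eta$, we find
\beq
	F=\f1{2\pi}+K_1*G,\qquad G=-\f1\pi+K_1*F-K_2*G,\qquad
	\mathcal T=\int_{-Q}^{Q}\!dk\,k^2F(k).
	\label{Eq:rep}
\eeq

For $c<0$ the ground state consists of real quasimomenta $k$ for the unpaired atoms and bound pairs $\Lambda\pm ic/2$~\cite{Gaudin1967,Guan2013}. The densities now obey $\rho=1/2\pi-K_1*\eta$ and $\eta=1/\pi-K_1*\rho-K_2*\eta$, with $\int\rho=n_\up-n_\dn$ and $\int\eta=n_\dn$. The twist adds $AL$ to the equation for an unpaired atom and drops out of the equation for a pair. Each pair contributes $(2\Lambda^2-c^2/2)\dot\Lambda$ to \eqref{current}. The same steps give
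\beq
	\begin{split}
	F&=\f1{2\pi}-K_1*G,\qquad G=-K_1*F-K_2*G,\\
	\mathcal T&=\int_{-Q}^{Q}\!dk\,k^2F(k)+\int_{-B}^{B}\!d\Lambda\,\Big(2\Lambda^2-\f{c^2}{2}\Big)G(\Lambda).
	\end{split}
	\label{Eq:att}
\eeq
The identity in \eqref{current} is exact at finite $L$. Equations~(\ref{Eq:rep}) and (\ref{Eq:att}) rely in addition on the standard root-density description of the ground state. They determine $\mathcal T$ with the same kernels that determine $\mE_{\rm GY}$.

\section{Case study: equation of state with unequal masses}

\subsection{Closed form for spin-balanced systems}

We return to Eqs.~(\ref{Eq:I2}) and (\ref{Eq:I3}) and set $k_\up=k_\dn=1$. We rescale $u$ and $w$ by $1+x$ and introduce $r=|1-x|/(1+x)$. Both double integrals produce one factor of $1+x$. In $I_2$ as well as in $I_3$, the ranges $x<1$ and $x>1$ then combine into the measure
\beq
	\f{4\,dr}{(1+r)^2(1-r)}+\f{4\,dr}{(1+r)(1-r)^2}=\f{8\,dr}{(1-r^2)^2}.
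\eeq
The rectangle becomes $r<u,w<1$, and both logarithms become $\ell(u)=\ln[(1-u^2)/(u^2-r^2)]$.

Next, let $\theta\in(0,1)$ be the ratio of the smaller to the larger of $u$ and $w$. From here on we write
\beq
	\theta=\tanh Y,\qquad \nu=\f{1-\theta}{1+\theta}=e^{-2Y}.
\eeq
The two orderings of $u$ and $w$ give the denominators $(1+\theta)(1\pm\mb\nu)$, and $|d\theta|=(1+\theta)^2|d\nu|/2$. Adding the two orderings yields
\beq
	I_p(\mb)=\int_0^1\!d\nu\,\f{\varrho_p(\nu)}{1-\mb^2\nu^2},\qquad p=2,3,
	\label{Eq:stieltjes}
\eeq
with
\begin{align}
	\varrho_2&=8(1+\theta)\int_0^\theta\f{dr}{(1-r^2)^2}\Big(1-\f r\theta\Big)=4(1+\theta)Y=-\f{4\ln\nu}{1+\nu},\\
	\varrho_3&=8\int_0^\theta\f{dr}{(1-r^2)^2}\left[\int_{r/\theta}^1\!du\,\ell(u)+\int_r^\theta\! du\,\ell(u)\right].
\end{align}
The bracket vanishes at $r=\theta$, so that
\beq
	\f{d\varrho_3}{d\theta}=8\int_0^\theta\f{dr}{(1-r^2)^2}\left[\f{r}{\theta^2}\ln\f{\theta^2-r^2}{r^2(1-\theta^2)}+\ln\f{1-\theta^2}{\theta^2-r^2}\right].
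\eeq
With $s=r^2/(1-r^2)$ and $s_0=\theta^2/(1-\theta^2)$, the first term is proportional to $\int_0^{s_0}ds\,\ln[(s_0-s)/s]=0$. In the second term we substitute $r=\tanh y$, which gives
\beq
	\f{d\varrho_3}{d\theta}=4\int_0^Y\!dy\,(1+\cosh2y)\,W(y),\qquad
	W(y)=\ln\f{\cosh^2y}{\sinh(Y-y)\sinh(Y+y)}.
\eeq
The two integrals needed here are
\beq
	\int_0^Y\!dy\,W=\f{\pi^2}6-\Li_2(\nu)-Y^2,\qquad
	\int_0^Y\!dy\,W\cosh2y=Y(1+\nu)-\sinh(2Y)\ln(1-\nu).
\eeq
The first follows by subtracting $\int_0^{2Y}dy\,\ln\sinh y=2Y^2-2Y\ln2+\Li_2(\nu^2)/2-\pi^2/12$ from $\int_0^Ydy\,\ln\cosh^2y=Y^2-2Y\ln2+\Li_2(-\nu)+\pi^2/12$. For the second, integration by parts gives
\beq
	\begin{split}
	\int_0^Y\!dy\,\cosh(2y)\ln\cosh^2y&=\sinh(2Y)\Big(\ln\cosh Y-\f12\Big)+Y,\\
	\int_{-Y}^Y\!dy\,\cosh(2y)\ln\sinh(Y-y)&=\sinh(2Y)\Big(\ln\sinh2Y-\f12\Big)-Y\cosh2Y,
	\end{split}
\eeq
and we take the difference. Since $dY/d\theta=\cosh^2Y$, the resulting expression for $d\varrho_3/d\theta$ is the derivative of $4(1-\theta)Y^2+4\theta\,[\pi^2/6-\Li_2(\nu)]$. This function and $\varrho_3$ both vanish at $\theta=0$, and therefore
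\beq
	\varrho_3(\nu)=\f{2\nu\ln^2\nu+4(1-\nu)\left[\pi^2/6-\Li_2(\nu)\right]}{1+\nu}.
\eeq

To carry out the last integration, we define
\beq
	\mS(z)=\sum_{k\ge1}\Big(1+\f12+\dots+\f1k\Big)\f{z^k}{k^2}=\Li_3(z)+\f12\int_0^z\f{dt}{t}\ln^2(1-t).
\eeq
Expanding in $z$ shows that the integrals $z\int_0^1d\nu\,h(\nu)/(1-z\nu)$ with $h=-\ln\nu$, $\ln^2\nu$ and $\pi^2/6-\Li_2(\nu)$ equal $\Li_2(z)$, $2\Li_3(z)$ and $\mS(z)$, respectively. At $z=-1$ they take the standard values $-\pi^2/12$, $-3\zeta(3)/2$ and $-5\zeta(3)/8$. We write the kernel in \eqref{stieltjes} as $\f12\sum_{z=\pm\mb}(1-z\nu)^{-1}$ and use
\beq
	\f{A_0+A_1\nu}{(1+\nu)(1-z\nu)}=\f1{1+z}\left[\f{A_0-A_1}{1+\nu}+\f{zA_0+A_1}{1-z\nu}\right]
\eeq
for constants $A_0$ and $A_1$. This gives
\begin{align}
	I_2(\mb)&=\sum_{z=\pm\mb}\f{2}{1+z}\left[\f{\pi^2}{12}+\Li_2(z)\right],\label{Eq:I2closed}\\
	I_3(\mb)&=\sum_{z=\pm\mb}\f{1}{1+z}\left[\zeta(3)+\f2z\Big(\Li_3(z)-(1-z)\,\mS(z)\Big)\right].\label{Eq:I3closed}
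\end{align}

\subsection{Benchmark study: equal masses and a single impurity}

For $\mb\to0$ these expressions reduce to $I_2=\pi^2/3$ and $I_3=2\zeta(3)$. Hence
\beq
	\f{\mE}{n^3}=\f{\pi^2}{12}+\f\gamma2-\f{\gamma^2}{12}+\f{\zeta(3)}{\pi^4}\gamma^3+\dots,
\eeq
which is the known Gaudin-Yang series~\cite{Magyar2004,Magyar2009,Marino2019}.

The impurity limit $n_\dn\to0$ tests the mass dependence. For $c>0$ the spin roots collapse to $\Lambda=0$. Setting $\varphi=\pi/2-\arctan(c/2k_\up)$, we have, to leading order,
\beq
	\int_{-Q}^Q\!dk\,K_1=\f{2\varphi}\pi,\qquad
	\int_{-Q}^Q\!dk\,k^2K_1=\f{2ck_\up-c^2\varphi}{2\pi},\qquad
	\dot\Lambda=\f{G(0)}{\eta(0)}=\f{\varphi-\pi}{\varphi}.
\eeq
The normalization of $\rho$ gives $Q=k_\up+n_\dn(\pi-2\varphi)$. Inserting $F=1/2\pi+n_\dn\dot\Lambda K_1$ into \eqref{rep}, we obtain $\mathcal T=k_\up^3/3\pi+n_\dn\tau$ to first order in $n_\dn$, with
\beq
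	\tau=k_\up^2\Big(1-\f{2\varphi}\pi\Big)-\f{\pi-\varphi}{\pi\varphi}\Big(ck_\up-\f{c^2\varphi}2\Big).
	\label{Eq:polaron}
\eeq
For $c<0$, \eqref{att} gives the same values of $Q$ and $\dot\Lambda$, now with $\varphi>\pi/2$, and leads again to \eqref{polaron}. The exact correction to McGuire's polaron energy~\cite{McGuire} at first order in $\mb$ is thus $-\mb\,\tau$, at every coupling. At weak coupling, \eqref{polaron} becomes $\tau=c^2(1/4-2/\pi^2)+O(c^3)$.

We can compare this with \eqref{I2}. For $k_\dn\to0$, the $w$ integral sets $w=x$ and supplies a factor $2\pi n_\dn$. Substituting $x=\theta u$ and folding $\theta>1$ onto $\theta<1$, we find
\beq
	\f{\mE^{(2)}}{n_\dn}=-\f{c^2}{\pi^2}\int_0^1\f{d\theta}{\theta}\ln\f{1+\theta}{1-\theta}\left[1+\mb\,\f{(1-\theta)^2}{(1+\theta)^2}\right]
	=-\f{c^2}4-\mb\,c^2\Big(\f14-\f2{\pi^2}\Big)
\eeq
to first order in $\mb$. The two independent calculations agree.

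\subsection{Equation of state for arbitrary mass asymmetry}

We now restore the units of Ref.~\cite{Source}, in which $E_{FG}=Nk_F^2/6$ with $N=nL$ and $k_F=\pi n/2$. The spin-balanced equation of state through third order is
\beq
	\boxed{\;\f{E}{E_{FG}}=\f{1}{1-\mb^2}+\f{6}{\pi^2}\,\gamma-\f{3(1-\mb^2)}{\pi^4}\,I_2(\mb)\,\gamma^2+\f{6(1-\mb^2)^2}{\pi^6}\,I_3(\mb)\,\gamma^3+\dots\;}
	\label{Eq:eos}
\eeq
with $I_2$ and $I_3$ given by Eqs.~(\ref{Eq:I2closed}) and (\ref{Eq:I3closed}). The first two terms are the thermodynamic limit of the perturbative benchmark used in Refs.~\cite{Source,Rammelmueller2017}. Table~\ref{Tab:values} lists some values of the coefficients.

\begin{table}[h]
\caption{Values of the closed forms and of the corresponding coefficients in \eqref{eos}.}
\label{Tab:values}
\begin{center}
\begin{tabular}{lcccc}
\br
$\mb$ & $I_2$ & $I_3$ & coefficient of $\gamma^2$ & coefficient of $\gamma^3$\\
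\mr
$0$ & $3.290$ & $2.404$ & $-0.1013$ & $0.01500$\\
$0.6$ & $3.409$ & $2.500$ & $-0.0672$ & $0.00639$\\
$0.8$ & $3.535$ & $2.596$ & $-0.0392$ & $0.00210$\\
$\to1$ & $3.854$ & $2.788$ & $0$ & $0$\\
\br
\end{tabular}
\end{center}
\end{table}

Since $\varrho_2$ and $\varrho_3$ are positive, both $I_2$ and $I_3$ increase with $|\mb|$. They remain finite at infinite mass ratio, where
\beq
	I_2\to\f{\pi^2}4+2\ln2,\qquad I_3\to\f74\zeta(3)+\f{\pi^2}6-2\ln^22 .
\eeq
Each therefore grows by less than $18\%$ over the whole range of masses, and most of the mass dependence enters through the combination $(1-\mb^2)\gamma$. This accounts for the widening of the linear regime with $\mb$ reported for attraction in Ref.~\cite{Rammelmueller2017}. At $\mb=0.8$ and $\gamma=2$, where Ref.~\cite{Singh2019} finds the onset of the CL error, the third-order term amounts to $0.4\%$ of the sum in \eqref{eos}.

Moreover, \eqref{stieltjes} shows that $I_2$ and $I_3$ are Stieltjes functions of $\mb^2$, analytic except on the cut $\mb^2\ge1$. Through third order, there is thus no singularity in the way of the continuation from imaginary mass imbalance used in Refs.~\cite{Source,Rammelmueller2017}.

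\section{Conclusion \& Outlook}

We have determined the ground-state energy of the 1D mass-imbalanced Fermi gas through third order in the coupling for all masses, and through first order in the mass difference for all couplings. The first result rests on a partial-fraction decomposition that merges all third-order diagrams into one integral. The second rests on identifying the mass-imbalance operator as a generalized current. Together they provide benchmarks for stochastic methods in the continuum and thermodynamic limits, including the polarized case.

These results have clear limits. We have computed expansion coefficients and have not bounded the remainders uniformly in the volume. The series in \eqref{eos} does not describe the phase separation that occurs at large mass ratio~\cite{Cui2013}. For equal populations $\mathcal T$ vanishes by symmetry, so \eqref{linear} gives no mass correction there, and the strongly coupled regime still requires numerical methods such as that of Ref.~\cite{Singh2019}. The natural next step is the term of order $\mb^2$ at arbitrary coupling, which involves off-diagonal matrix elements of the same current.

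\end{document}
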